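\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Packet Routing Along Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Leighton, Maggs and Rao proved that packets with edge-simple paths of congestion $C$ and dilation $D$ can be delivered in $O(C+D)$ steps using queues of constant size. We give two results on what happens when a path may repeat edges, which is the setting of job shop scheduling with unit operations.

The first is that the theorem becomes false. With queues of size $q$ the optimum can exceed $C+D$ by a factor $\Omega\bigl((\log D/\log\log D)^{1/q}/q\bigr)$. Moreover, for every fixed $q$ it is NP-hard to approximate the optimum within any constant.

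The second is that with unbounded queues $O(C+D+w\log^2\Delta)$ steps suffice, if every packet crosses each edge at most $w$ times and shares edges with at most $\Delta$ other packets. This is $O(C+D)$ whenever every packet crosses each of its edges exactly $w$ times, however large $w$ is.
\end{abstract}

\section{Introduction}

In store-and-forward routing we are given a directed graph and a set of packets, each with a prescribed walk. In one step every edge can carry one packet. A packet that has left its source and is not yet delivered sits in the queue of the edge it crossed last. The \emph{congestion} $C$ is the largest total number of crossings of one edge, and the \emph{dilation} $D$ is the length of the longest walk. Both are lower bounds on the number of steps needed to deliver all packets.

Leighton, Maggs and Rao~\cite{LMR} showed that $O(C+D)$ steps and queues of constant size always suffice, provided that no walk uses an edge twice. Such a schedule can be found in polynomial time~\cite{LMRicha}. Without the proviso the problem is job shop scheduling with unit operations. Edges are machines, packets are jobs, queues are buffers, and a job may return to a machine any number of times. Does the theorem hold in this generality? We show that it does not.

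\begin{theorem}\label{thm:gap}
For every $r\ge 3$ there is an instance with $r$ packets, congestion $C=(10r)^r$ and dilation $D=C+1$ such that, for every $q\ge1$, each schedule with queues of size at most $q$ has length at least $Cr^{1/q}/(8q)$.
\end{theorem}

Here $r=\Theta(\log D/\log\log D)$, so schedules of length $O(C+D)$ need queues of size $\Omega(\log\log D/\log\log\log D)$. One might hope to rescue the algorithmic half of the theorem by using a better lower bound than $C+D$. This is not possible either.

\begin{theorem}\label{thm:hard}
For every fixed $q\ge 1$, it is NP-hard to approximate within any constant factor the length of a shortest schedule with queues of size at most $q$.
\end{theorem}

On the positive side, the bound on the time survives a great deal of repetition once the bound on the queues is dropped. Let $w$ be the largest number of times that one packet crosses one edge. Let $\Delta\ge2$ be such that every packet shares edges with at most $\Delta$ others.

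\begin{theorem}\label{thm:upper}
Every instance has a schedule of length $O(C+D+w\log^2\Delta)$.
\end{theorem}

The additive term does not involve the number of packets or edges. It is $O(C+D)$ if every packet crosses each of its edges exactly $w$ times, and the case $w=1$ is the time bound of~\cite{LMR}. It is also $O(C+D)$ for the instances of Theorem~\ref{thm:gap}, so the loss there is caused by the queues alone. Theorem~\ref{thm:upper} is an existence result. It does not decide whether \emph{all} instances have schedules of length $O(C+D)$ with unbounded queues, and we leave that question open.

\smallskip\noindent
{\bf Related Work.}
Rothvoss~\cite{Rothvoss} gave a simpler proof of the theorem of Leighton, Maggs and Rao. For job shops with unbounded buffers, polylogarithmic bounds are due to Shmoys, Stein and Wein~\cite{SSW} and to Goldberg et al.~\cite{GPSS}. With unit operations and $m$ machines, Bansal, Kimbrel and Sviridenko~\cite{BKS} obtained length $O((C+D)\log m/\log\log m)$. If the operations of a job on any one machine are consecutive, Feige and Scheideler~\cite{FS} obtained $O(C+D\log\log w)$. Job shops with bounded buffers are studied by Brucker et al.~\cite{BHHN}. We know of no earlier superconstant gap or inapproximability result for unit operations and buffers of arbitrary constant size.

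The closest lower bounds are those for long operations that cannot be interrupted, by Feige and Scheideler~\cite{FS} and by Mastrolilli and Svensson~\cite{MS}. We take from them the use of jobs with very different frequencies, and from~\cite{MS} the plan of reducing from graph colouring. In those papers a single slow job blocks a machine. Here a slow job can be overtaken as soon as $q\ge2$, and our task is to force $q$ slow jobs into one queue at the same time.

The proof of Theorem~\ref{thm:upper} uses the random delays of~\cite{LMR} and adapts the Lipschitz percolation argument of Dirr et al.~\cite{DDGHS}. Its basic step is a variant of the product form for queueing networks~\cite{BCMP,Kelly}, written with one exponential variable per machine as in~\cite{MM}.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$, and logarithms are to base $2$.

\subsubsection*{Jobs and Schedules}
From now on we use the language of job shops. A \emph{job} is a word whose letters are \emph{machines}, and each occurrence of a letter is an \emph{operation}. A \emph{schedule} of length $T$ assigns to every operation a step in $[T]$. The steps must increase strictly along each job, and no machine may have two operations in one step.

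A job \emph{occupies} a machine at time $t$ if its latest operation in steps $1,\dots,t$ is on that machine and is not its final operation. A schedule is \emph{$q$-bounded} if no machine is ever occupied by more than $q$ jobs. Two jobs are adjacent in the \emph{conflict graph} if they use a common machine.

A routing instance is a job shop whose machines are the edges. Conversely, a job shop is a routing instance on one node, with a loop for every machine. Corollary~\ref{cor:star} shows that the gap does not depend on allowing loops.

\subsubsection*{Known Results}
We use Hoeffding's inequality and the following Chernoff bound. If $Y$ is a sum of independent variables with values in $[0,w]$ and $t\ge 6\,\E Y$, then $\Pr[Y\ge t]\le 2^{-t/w}$. We also need two deeper results.

\begin{proposition}[Khot~\cite{Khot}; see also~\cite{MS}]\label{prop:khot}
For every sufficiently large constant $K$ there is a constant $d$ for which the following is NP-hard. Given an $n$-vertex graph of maximum degree at most $d$, distinguish the case that it is $K$-colourable from the case that it has no independent set of size $n/K^{(\log K)/25}$.
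\end{proposition}

\begin{proposition}[Superposition principle {\cite[Theorem 8.2.1]{AGS}}]\label{prop:super}
Let $(\mu_t)_{0\le t\le\tau}$ be a weakly continuous family of probability measures on $\R^n$. Let $u(t,x)$ be a bounded Borel vector field with $\partial_t\mu_t+\operatorname{div}(u\mu_t)=0$ in the sense of distributions. Then there is a random absolutely continuous curve $\gamma$ such that $\gamma(t)$ has law $\mu_t$ for every $t$, and almost surely $\gamma'(t)=u(t,\gamma(t))$ for almost every $t$.
\end{proposition}

\section{Lower Bounds}

In this section we prove Theorems~\ref{thm:gap} and~\ref{thm:hard}. Both rest on one gadget.

\subsection{An Informal Tour of the Construction}

Let several jobs cycle through the same $r$ machines, each job changing machines much more often than the one before it. A job then makes many full cycles while all the slower jobs stay where they are. The scheduler decides when the job works, but cannot prevent its work from being spread evenly over the machines. So if we pick a random step and reveal the working jobs from slowest to fastest, they behave like balls thrown into $r$ bins.

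By the birthday paradox some bin holds $q$ balls after about $r^{1-1/q}$ throws. That machine is full, and no faster job can get past it. Hence only about $r^{1-1/q}$ jobs work in an average step, although there are $r$ machines. This gives the gap.

For the hardness result we use just about $r^{1-1/q}$ jobs. They can then all be run together, but any fast schedule for them must often fill a machine. We take one such gadget for each vertex of a graph, and let its jobs pass through the machines of neighbouring gadgets. Adjacent gadgets then obstruct each other.

\subsection{Tools}

Fix integers $r\ge1$ and $k\ge0$. For $y\in\mathbb{Z}_{\ge0}^r$, start with $y_i$ balls in bin $i$ and throw further balls independently and uniformly. Let $\Phi_k(y)$ be the expected number of throws until some bin holds at least $k$ balls, and let $B_k=\Phi_k(0)$. The function $\Phi_k$ is nonnegative and nonincreasing in each coordinate, and $B_0=0$. Writing $e_i$ for the $i$th unit vector, we have
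\begin{equation}\label{eq:step}
\frac1r\sum_{i=1}^r\bigl(\Phi_k(y)-\Phi_k(y+e_i)\bigr)=1
\qquad\text{whenever }\max_i y_i<k .
\end{equation}

\begin{lemma}\label{lem:birthday}
If $1\le k\le r^{1/k}$, then $B_k\le 4k\,r^{1-1/k}$.
\end{lemma}

\begin{proof}
Let $\lambda=kr^{-1/k}\le1$. Throw the balls in batches whose sizes are independent Poisson variables with mean $\lambda r$. In one batch the bins receive independent Poisson numbers of balls with mean $\lambda$. Each bin receives $k$ balls with probability $e^{-\lambda}\lambda^k/k!\ge 1/(er)$. So a batch succeeds on its own with probability at least $1-e^{-1/e}>1/4$. Wald's identity gives $B_k\le4\lambda r$.
\end{proof}

\subsection{The Gadget}

\begin{definition}
Let $r,S,\ell,N$ be positive integers and let $\Lambda=10r$. Suppose that $\Lambda^S\ell$ divides $N$, and put $\ell_s=\Lambda^{S-s}\ell$ for $0\le s\le S$. An \emph{$(r,S,\ell,N)$-carousel} has $r$ machines, numbered $1,\dots,r$, and $S$ jobs, numbered $1,\dots,S$.

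Job $s$ has $N/\ell_s$ \emph{runs}. A run consists of $\ell_s$ operations on one machine, and successive runs use the machines $1,2,\dots,r,1,2,\dots$ in turn. Each run is followed by a \emph{separator}, which is a word containing no machine of the carousel. The last separator of each job is nonempty.
\end{definition}

Thus every job has $N$ run operations. A run operation of job $s$ executed in step $t$ is \emph{$k$-crowded} if at time $t$ its machine is occupied by at least $k$ of the jobs $1,\dots,s-1$.

\begin{lemma}\label{lem:crowded}
In a schedule of length $T$ for any instance containing an $(r,S,\ell,N)$-carousel, at least $(SN/2-TB_k)/r$ run operations of the carousel are $k$-crowded.
\end{lemma}

\begin{proof}
Let $y^s(t)\in\mathbb{Z}_{\ge0}^r$ record how many of the jobs $1,\dots,s$ occupy each machine of the carousel at time $t$. A \emph{phase} of job $s$ is a maximal interval of $[T]$ on which $y^{s-1}$ is constant. Each run of one of the jobs $1,\dots,s-1$ causes at most two changes of $y^{s-1}$. Hence the number of phases of job $s$ is at most
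\[
1+\sum_{s'<s}\frac{2N}{\ell_{s'}}\le\frac{5N}{\Lambda\ell_s}=\frac{N}{2r\ell_s}.
\]
In one phase job $s$ executes a contiguous part of its word. The numbers of run operations that it executes on the $r$ machines therefore differ by at most $\ell_s$. Discard at most $r\ell_s$ of these operations so that the $r$ numbers become equal, and call the others \emph{kept}. Over all its phases job $s$ loses at most $N/2$ operations. So at least $SN/2$ operations are kept in total.

Let $\delta_s(t)=\Phi_k(y^{s-1}(t))-\Phi_k(y^s(t))$. These numbers are nonnegative, and their sum over $s$ telescopes. Hence
\[
\sum_{t=1}^T\sum_{s=1}^S\delta_s(t)\le TB_k.
\]
If job $s$ executes a run operation on machine $i$ in step $t$, then $y^s(t)=y^{s-1}(t)+e_i$. Consider a phase in which $\max_i y_i^{s-1}<k$. Its kept operations are spread equally over the machines, so by~\eqref{eq:step} the sum of $\delta_s(t)$ over their steps equals their number. All such phases together therefore contain at most $TB_k$ kept operations.

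In every other phase some machine $i$ has $y^{s-1}_i\ge k$. A $1/r$ fraction of the kept operations of the phase are on machine $i$, and these are $k$-crowded.
\end{proof}

\subsection{The Reduction}

Fix $q\ge1$, and let $K$ and $d\ge1$ be as in Proposition~\ref{prop:khot}. Define the constants
\[
\rho=(16qK^2)^q,\qquad r=\rho^q,\qquad S=\rho^{q-1},\qquad \Lambda=10r,\qquad \Gamma=40rSd .
\]
Let $G$ be an $n$-vertex graph of maximum degree at most $d$. Greedily give every vertex $v$ a \emph{rank} $\psi(v)\in\{0,\dots,d\}$ so that adjacent vertices have different ranks. Put
\[
P=nS(dr+1),\qquad \ell(v)=P\,(\Gamma\Lambda^S)^{\psi(v)},\qquad N=P\,(\Gamma\Lambda^S)^{d+1}.
\]
For every vertex $v$ we create an $(r,S,\ell(v),N)$-carousel with its own machines and jobs. Every job also gets one private machine. Each separator of a job of $v$ lists once every machine of every neighbour of higher rank, and ends with the private machine of the job. A separator thus has at most $dr+1$ operations. Since $N=O(n)$, the instance can be written down in polynomial time.

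\subsection{Correctness}

\begin{lemma}\label{lem:yes}
If $G$ is $K$-colourable, then there is a $q$-bounded schedule of length at most $2(q+2)KN$.
\end{lemma}

\begin{proof}
We run the colour classes one after another, giving each $2(q+2)N$ steps. While a class is running, the jobs of the other classes occupy no machine. Divide time into periods of $P$ steps. In every period reserve a separate window of $dr+1$ consecutive steps for each of the $nS$ jobs.

Consider a carousel of the running class. For $0\le s\le S$, cut the time of the class into \emph{level-$s$ slots} of $(q+2)\ell_s$ steps. A level-$(s-1)$ slot contains $\Lambda$ level-$s$ slots, which we label $1,\dots,r,1,\dots,r,\dots$ in order. A level-$s$ slot is \emph{open} if no label occurs $q$ times among the slots of levels $1,\dots,s-1$ that contain it.

In every open level-$s$ slot, job $s$ executes one run and the following separator, unless it has already finished. Slots with a common parent are all open or all not, and $r$ divides $\Lambda$. So the machine of the run is the label of the slot. Let $a\le q-1$ be the number of enclosing slots with the same label. The job executes its run in the steps congruent to $a$ modulo $q$, which takes at most $q\ell_s$ steps. It then waits for its next window and executes the separator there. This takes at most $2P\le2\ell_s$ further steps, so the job has left the machines of the carousel by the end of the slot.

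Jobs that are on a machine of their carousel at the same time have different values of $a$. Hence there are at most $q$ of them, and they never work in the same step. Since the class is independent, separators use only private machines and machines of carousels that are not running. Only one separator is in progress at any time. The schedule is therefore valid and $q$-bounded.

It remains to check that every job finishes. For a uniformly random level-$s$ slot, the labels of the enclosing slots are independent and uniform. The slot fails to be open with probability at most $\binom{S-1}{q}r^{1-q}$. This is $0$ for $q=1$, and at most $1/q!\le1/2$ for $q\ge2$. So at least $N/\ell_s$ of the $2N/\ell_s$ level-$s$ slots are open, as required.
\end{proof}

\begin{lemma}\label{lem:no}
If there is a $q$-bounded schedule of length $T\le K^2N$, then $G$ has an independent set of size at least $n/(8rK^2)$.
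\end{lemma}

\begin{proof}
We have $B_{q-1}\le S/(4K^2)$. This is trivial for $q=1$, and for $q\ge2$ Lemma~\ref{lem:birthday} gives
\[
B_{q-1}\le4q\,r^{1-1/(q-1)}=4qS\rho^{-1/(q-1)}\le \frac{S}{4K^2}.
\]
By Lemma~\ref{lem:crowded}, each carousel has at least $SN/(4r)$ operations that are $(q-1)$-crowded. Let $F_v$ be the set of steps in which the carousel of $v$ executes one of them. Then $|F_v|\ge N/(4r)$. At every time in $F_v$, some machine of $v$ is occupied by $q$ jobs of $v$.

Let $u$ and $v$ be adjacent, with $\psi(u)<\psi(v)$. Split $[T]$ into at most $5N/\ell(v)$ intervals on each of which the vector $y^S$ of the carousel of $v$ is constant. Throughout an interval that meets $F_v$, one machine of $v$ is full, so no job of $u$ executes an operation on it. This machine occurs between any two runs of a job of $u$. So during the interval each job of $u$ works on at most one run, and a run has length at most $\Lambda^S\ell(u)\le\ell(v)/\Gamma$. Consequently
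\[
|F_u\cap F_v|\le\frac{5N}{\ell(v)}\cdot S\cdot\frac{\ell(v)}{\Gamma}=\frac{N}{8rd}.
\]
Let $F'_v$ consist of the steps of $F_v$ that lie in $F_u$ for no neighbour $u$ of $v$. Then $|F'_v|\ge N/(8r)$. For each step $t$ the set $\{v: t\in F'_v\}$ is independent. The average size of these sets is at least $nN/(8rT)\ge n/(8rK^2)$.
\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Take an $(r,r,1,N)$-carousel with $N=(10r)^r$. Let all separators be empty, except that each job ends with one operation on a private machine. Then $C=N$ and $D=N+1$.

If $q>r^{1/q}$, the claimed bound is less than $D$ and there is nothing to prove. Otherwise, note that a $q$-bounded schedule has no $q$-crowded operation. By Lemmas~\ref{lem:birthday} and~\ref{lem:crowded}, its length is at least $rN/(2B_q)\ge Nr^{1/q}/(8q)$.
\end{proof}

\begin{corollary}\label{cor:star}
For every $r\ge3$ there are $r$ walks in a bidirected star, with $C=(10r)^r$ and $D=2C+2$, such that every schedule with queues of size at most $q$ has length at least $Cr^{1/(2q)}/(16q)$.
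\end{corollary}

\begin{proof}
Take one leaf for each machine of the instance above. Replace every operation by a trip from the centre to its leaf and back. Given a routing, execute each operation in the step in which its outward edge is crossed. A job that occupies a machine then corresponds to a packet in one of the two queues of that leaf. So we obtain a $2q$-bounded schedule, and Theorem~\ref{thm:gap} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
For fixed $q$ the number $8rK^2$ is polynomial in $K$. It is therefore less than $K^{(\log K)/25}$ when $K$ is large. By Proposition~\ref{prop:khot} and Lemmas~\ref{lem:yes} and~\ref{lem:no}, it is NP-hard to distinguish an optimum of at most $2(q+2)KN$ from an optimum greater than $K^2N$. The ratio $K/(2q+4)$ can be made arbitrarily large.
\end{proof}

\section{Upper Bounds}

In this section the queues are unbounded, and we prove Theorem~\ref{thm:upper}. We first build a random schedule that completes all jobs outside a sparse set of failures. We then choose for each job one of many independent copies of this schedule, in such a way that every machine sees at most two copies.

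\subsection{Scheduling All the Jobs}

The random schedule proceeds in rounds. Each round is supplied by the following lemma, which is proved in Section~\ref{sec:round}.

\begin{lemma}\label{lem:round}
Let $c$ be a positive integer. Consider jobs of congestion and dilation at most $c$, each with at most $w$ operations on any machine. There are jointly distributed random sets of jobs $A$ and $Z$ such that:
\begin{enumerate}
\item the jobs of $A\setminus Z$ always have a schedule of length at most $24c$;
\item each job lies in $A$ independently with probability $1/2$;
\item if no two jobs of a set $U$ share a machine, then $\Pr[U\subseteq Z]\le e^{-c|U|/w}$.
\end{enumerate}
\end{lemma}

The lemma says nothing about the dependence between $A$ and $Z$. This is why we cannot finish the proof with the local lemma. Call a set of vertices of a graph \emph{scattered} if their pairwise distances are at least $3$, and put $p=(16\Delta^2)^{-2}$.

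\begin{lemma}\label{lem:sample}
There is a random set $F$ of jobs with the following properties. The jobs outside $F$ always have a schedule of length $O(C+D+w\log^2\Delta)$. Moreover, $\Pr[U\subseteq F]\le p^{|U|}$ for every scattered set $U$ of the conflict graph.
\end{lemma}

\begin{proof}
Let
\[
R=20+8\lceil\log\Delta\rceil,\qquad b=\lceil\max(C,D)/R\rceil+wR,\qquad c=12b .
\]
Cut every job into $R$ consecutive, possibly empty, \emph{pieces} of length at most $b$. There are $9R$ rounds. Each job independently picks a uniform starting round in $[R]$, in which its first piece becomes \emph{current}.

In a round, call a machine \emph{overloaded} if the current pieces have more than $c$ operations on it. Represent each job by its current piece. If it has no current piece, or if that piece uses an overloaded machine, represent it by the empty word instead. Apply Lemma~\ref{lem:round} to these words with fresh randomness. Every job in $A$ that has a current piece then moves past that piece, whether or not the piece was executed.

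A job has a failure of the \emph{first kind} if one of its current pieces ever uses an overloaded machine, or if it has not moved past all its pieces at the end. It has a failure of the \emph{second kind} if it lies in $Z$ in some round. Let $F$ be the set of jobs with a failure. The schedules of the rounds execute all pieces of all jobs outside $F$, in order. Their total length is at most $9R\cdot24c=O(C+D+wR^2)$.

\smallskip
\emph{Failures of the first kind.}
Whatever happened in earlier rounds, $A$ is a uniformly random set. So the indicators of $j\in A$, over all jobs $j$ and all rounds, are independent fair coins, and they are independent of the starting rounds. The current piece of a job depends only on its own starting round and coins. Hence a failure of the first kind of job $j$ depends only on the starting rounds and coins of $j$ and its neighbours. These failures are therefore independent on a scattered set.

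A piece stays current for at most two rounds in expectation. Since the starting round is uniform, the piece is current in any given round with probability at most $2/R$. The load of a machine in a round thus has mean at most $2b$. It is a sum of independent terms in $[0,w]$, one for each job. So the machine is overloaded in that round with probability at most $2^{-12b/w}\le2^{-12R}$.

The machines used by job $j$ carry at most $(\Delta+1)Rb$ operations altogether. Hence at most $(\Delta+1)R/12$ of them can ever be overloaded. By Hoeffding's inequality, $j$ lies in $A$ in fewer than $R$ of the last $8R$ rounds with probability at most $e^{-9R/4}$. The probability that $j$ has a failure of the first kind is thus at most
\[
(\Delta+1)R^2\,2^{-12R}+e^{-9R/4}\le2^{-R}.
\]

\emph{Failures of the second kind.}
Let $U'$ be scattered, and prescribe a round for each of its jobs. Apply part~3 of Lemma~\ref{lem:round} round by round, conditioning on the past. The probability that every job of $U'$ lies in $Z$ in its prescribed round is at most $e^{-12R|U'|}$. Summing over the prescriptions, all jobs of $U'$ have a failure of the second kind with probability at most $(9Re^{-12R})^{|U'|}\le2^{-R|U'|}$.

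\smallskip
Finally, let $U$ be scattered and nonempty. If $U\subseteq F$, then at least half of its jobs have failures of the same kind. A union bound over the kind and the subset gives
\[
\Pr[U\subseteq F]\le 2\cdot2^{|U|}\cdot2^{-R|U|/2}\le\bigl(4\cdot2^{-R/2}\bigr)^{|U|}\le p^{|U|}.\qedhere
\]
\end{proof}

The next lemma follows the path counting argument of~\cite{DDGHS}, modified to allow for dependence.

\begin{lemma}\label{lem:surface}
Let $H$ be a finite graph of maximum degree at most $\Delta$. Let $F$ be a random set of vertices with $\Pr[U\subseteq F]\le p^{|U|}$ for every scattered $U$. Then there are possible outcomes $F_0,F_1,\dots$ of $F$ and a function $h:V(H)\to\mathbb{Z}_{\ge0}$ such that $v\notin F_{h(v)}$ for every vertex $v$, and $|h(u)-h(v)|\le1$ for every edge $uv$.
\end{lemma}

\begin{proof}
Let $F_0,F_1,\dots$ be independent copies of $F$. We move among pairs $(v,i)$, where $v$ is a vertex and $i\ge0$ is a level. A \emph{climb} goes from $(v,i)$ to $(v,i+1)$, and is allowed if $v\in F_i$. A \emph{descent} goes from $(v,i+1)$ to $(u,i)$, where $u$ is within distance $2$ of $v$, and is always allowed.

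Suppose that level $k$ can be reached from level $0$, and take a shortest sequence of allowed moves that does so. If two of its climbs start on the same level, at vertices within distance $2$, then no climb lies between them. Otherwise one descent could replace all the moves between the two. Call any sequence of moves with this property \emph{reduced}.

Fix a reduced sequence with $a$ climbs, and look at its first, third, fifth, \dots\ climb. Those that start on a common level do so at distinct vertices forming a scattered set. So all moves of the sequence are allowed with probability at most $p^{a/2}=(16\Delta^2)^{-a}$.

A sequence from level $0$ to level $k$ with $a$ climbs has $a-k$ descents, and each descent has at most $2\Delta^2$ possible targets. There are thus at most $|V(H)|\,4^a(2\Delta^2)^a$ such sequences. Hence level $k$ can be reached with probability at most $|V(H)|\sum_{a\ge k}2^{-a}$, which is less than $1$ for large $k$.

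Fix outcomes for which level $k$ cannot be reached. Let $h(v)$ be the largest $i$ such that $(v,i)$ can be reached from level $0$. By maximality $v\notin F_{h(v)}$. A descent shows that $h(u)\ge h(v)-1$ for every edge $uv$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Apply Lemma~\ref{lem:surface} to the conflict graph and the random set of Lemma~\ref{lem:sample}. For each $i$, the jobs $j$ with $h(j)=i$ lie outside $F_i$, so they have a schedule of length $O(C+D+w\log^2\Delta)$. Jobs whose values of $h$ differ by at least $2$ share no machine. We can therefore run the schedules for all even $i$ simultaneously, and then those for all odd $i$.
\end{proof}

\begin{corollary}\label{cor:uniform}
If every job has exactly $w$ operations on each machine that it uses, then there is a schedule of length $O(C+D)$. The instances of Theorem~\ref{thm:gap} also have schedules of length $O(C+D)$.
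\end{corollary}

\begin{proof}
In the first case let $x=(C+D)/w\ge2$. A job uses at most $x$ machines and a machine is used by at most $x$ jobs, so we may take $\Delta=\lfloor x^2\rfloor$. Then $w\log^2\Delta=O(wx)$. In the second case $w=C/r$ and $\Delta=r-1$.
\end{proof}

\subsection{Scheduling a Single Round}\label{sec:round}

It remains to prove Lemma~\ref{lem:round}. We give every machine a random slowness and let the jobs move without regard for one another. This motion overloads machines. However, if many jobs are found on one machine, then that machine is likely to be slow. As a result, the \emph{average} velocities, given the positions of all jobs, respect the capacities. Proposition~\ref{prop:super} turns these averages into an actual motion.

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Number the jobs $1,\dots,n$, and let job $j$ have $d_j\le c$ operations. Its \emph{position} is a real number $x$. If $x\in(k-1,k]$ for some $k\in[d_j]$, we say that the job is \emph{on} the machine of its $k$th operation. Otherwise it is on no machine. Let $a_{jm}(x)$ be the measure of the set of positions at most $x$ at which job $j$ is on machine $m$.

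\smallskip
\emph{The free motion.}
Take independent exponential variables $X_m$ of mean $1$ for the machines, and $E_j$ of mean $c$ for the jobs. The starting time of job $j$ is $s_j=c\ln2-E_j$. It has density
\[
g(s)=\frac{e^{s/c}}{2c}\,\mathbf 1[s\le c\ln 2].
\]
Define the increasing bijection $G_j(x)=x+\sum_mX_m\,a_{jm}(x)$ of $\R$. Its slope $G_j'(x)$ is $1+X_m$ if the job is on machine $m$, and $1$ if it is on no machine. Let $\theta_j(t)=G_j^{-1}(t-s_j)$, and let $\mu_t$ be the law of $\theta(t)\in\R^n$ for $0\le t\le\tau=6c$. The pair $(X,\theta(t))$ has density
\[
f_t(X,x)=\prod_m e^{-X_m}\prod_j G'_j(x_j)\,g\bigl(t-G_j(x_j)\bigr),\qquad X\ge0 .
\]

\emph{The average velocities.}
Define
\[
u_j(t,x)=\frac{\int f_t(X,x)\,G_j'(x_j)^{-1}\,dX}{\int f_t(X,x)\,dX},
\]
and put $u_j(t,x)=0$ where the denominator vanishes. Then $0\le u_j\le1$, and $u_j(t,x)$ is the conditional expectation of $\theta_j'(t)$ given $\theta(t)=x$. The curve $\theta$ is Lipschitz, so for every smooth compactly supported $\varphi$ we have
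\[
\E\varphi(\theta(t))-\E\varphi(\theta(0))
=\int_0^t\E\bigl[\nabla\varphi(\theta(z))\cdot\theta'(z)\bigr]\,dz
=\int_0^t\!\!\int\nabla\varphi\cdot u\;d\mu_z\,dz .
\]
Thus $\mu_t$ and $u$ satisfy the hypotheses of Proposition~\ref{prop:super}.

We claim that for all $t$, $x$ and $m$,
\begin{equation}\label{eq:cap}
\sum_{j\text{ on }m\text{ at position }x_j}u_j(t,x)\le2 .
\end{equation}
Let $\nu$ be the number of terms of the sum. Fix all coordinates of $X$ except $\xi=X_m$. Each $G_j(x_j)$ is affine in $\xi$, with slope $a_{jm}(x_j)\ge0$. So as a function of $\xi$, the density $f_t$ is either zero or a constant multiple of
\[
(1+\xi)^\nu e^{-\beta\xi}\,\mathbf 1[\xi\ge\xi_0],
\qquad\text{where }\xi_0\ge0\text{ and }\beta=1+\frac1c\sum_ja_{jm}(x_j)\le2 .
\]
Integration by parts gives
\[
\int_{\xi_0}^\infty\frac{\nu}{1+\xi}\,(1+\xi)^\nu e^{-\beta\xi}\,d\xi
=\beta\int_{\xi_0}^\infty(1+\xi)^\nu e^{-\beta\xi}\,d\xi-(1+\xi_0)^\nu e^{-\beta\xi_0}.
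\]
Drop the last term and integrate over the other coordinates of $X$. This proves~\eqref{eq:cap}.

\smallskip
\emph{The sets $A$ and $Z$.}
Let $\gamma$ be the random curve given by Proposition~\ref{prop:super}, and put
\[
A=\{j:\gamma_j(0)\le0\},\qquad Z=\{j:\gamma_j(\tau)<d_j\}.
\]
The point $\gamma(0)$ has the law of $\theta(0)$, and $\theta_j(0)\le0$ exactly when $s_j\ge0$. These events are independent and have probability $1/2$, which proves part~2.

Likewise $\gamma(\tau)$ has the law of $\theta(\tau)$. If $\theta_j(\tau)<d_j$, then $s_j+G_j(d_j)>6c$, and so $Y_j=\sum_ma_{jm}(d_j)X_m$ exceeds $4c$. Using $a_{jm}(d_j)\le w$, and $(1-z)^{-1}\le e^{2z}$ for $0\le z\le1/2$, we get
\[
\E\,e^{Y_j/(2w)}=\prod_m\Bigl(1-\frac{a_{jm}(d_j)}{2w}\Bigr)^{-1}\le e^{c/w}.
\]
By Markov's inequality $\Pr[Y_j>4c]\le e^{-c/w}$. The variables $Y_j$ of jobs that pairwise share no machine are independent, which proves part~3.

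\smallskip
\emph{Rounding.}
Fix a value of $(A,Z)$ that has positive probability, and an integral curve $\gamma$ of $u$ that yields it. Each job $j\in A\setminus Z$ moves monotonically across $[0,d_j]$ at speed at most $1$. Cut $[0,\tau)$ into $12c$ half-open intervals of length $1/2$. Give the $k$th operation of job $j$ the weight
\[
2\int_I\gamma_j'(t)\,\mathbf 1\bigl[k-1<\gamma_j(t)\le k-\tfrac12\bigr]\,dt
\]
in the interval $I$. The weights of each operation sum to $1$. By~\eqref{eq:cap}, the operations on one machine have total weight at most $2$ in each interval.

By the integrality of bipartite flows, we can assign every operation to an interval in which it has positive weight, with at most two operations for each machine and interval. A job needs time at least $1/2$ to get from position $k-\frac12$ to position $k$. Hence its consecutive operations are assigned to strictly increasing intervals. Replacing every interval by two steps gives a schedule of length $24c$, which proves part~1.
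\end{proof}

\section{Concluding Remarks}

Edge-simplicity cannot be removed from the theorem of Leighton, Maggs and Rao. For every constant queue size, repeated edges make both the gap to $C+D$ and, unless $\mathrm{P}=\mathrm{NP}$, the best approximation ratio unbounded. With unbounded queues the time bound $O(C+D)$ still holds whenever $w\log^2\Delta=O(C+D)$. Three questions remain.

\begin{itemize}
\item With unbounded queues, does every instance have a schedule of length $O(C+D)$? Our proof does not cover instances in which some jobs spend much of their time on one machine while $\Delta$ is large.
\item For a fixed large $q$, is the worst ratio between the optimum and $C+D$ equal to $(\log(C+D))^{\Theta(1/q)}$?
\item Can the schedule of Theorem~\ref{thm:upper} be found in polynomial time?
\end{itemize}

\end{document}
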